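\documentclass[a4paper,fontsize=12pt,titlepage=false,toc=bib]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\ko}{\mathcal O}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Proj}{Proj}

\title{Equations for Gorenstein stable surfaces with $K_X^2=1$,
$\chi(\ko_X)=2$ and normalisation $S^2E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, free of computer algebra, of the theorem of Do and
Rollenske on the equations of Gorenstein stable surfaces with $K_X^2=1$ and
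$\chi(\ko_X)=2$ whose normalisation is the symmetric square of an elliptic
curve. No generality assumption is needed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This note returns to the work of Do and Rollenske \cite{DR21} on Gorenstein
stable surfaces with $K_X^2=1$ and $\chi(\ko_X)=2$, and gives a simpler proof of
its main new theorem.

Like the canonical models studied by Catanese \cite{Cat79}, these surfaces are
cut out by two sextics in $\IP(1,2,2,3,3)$, as was shown by Franciosi, Pardini
and Rollenske \cite[Thm.~3.3]{FPR17}. The non-normal ones fall into four types
\cite[Thm.~1.1]{FPR15}. In the type called $(E_+)$ the normalisation is the
symmetric square $S^2E$ of an elliptic curve. Such surfaces can be obtained by
gluing, but they are never bi-double covers of the plane
\cite[Rem.~5.3]{FPR17}, and their equations were found only in
\cite[Sect.~4.4]{DR21}, see also \cite{Do21}.

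The proof given there matches sections on $S^2E$, one degree at a time, with
generators of the canonical ring of the conductor curve. It uses Macaulay2 to
find the sections vanishing on that curve, the structure theorem of \cite{FPR17}
to know that no generator is missing, and Macaulay2 again to find the relations.
At the end, the shape of the equations reveals that the surface has an
involution.

We start from the involution instead. Multiplication by $-1$ on $E$ acts on
$S^2E$, and we show that on the conductor it is the gluing involution. Hence a
section descends to $X$ exactly when its odd part vanishes on the conductor,
which means that the odd part is divisible by one fixed section of degree three.
This gives the canonical ring in all degrees at once, and the two equations are
obtained by squaring the two generators of degree three. Neither a computer nor
the structure theorem is used, and the conductor may be singular. As a
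complement, Section~\ref{sect: parameters} replaces the condition ``sufficiently
general'' on the parameters by an explicit one. The other strata described in
\cite{DR21} are not reconsidered.

The use of Weierstrass coordinates on $E\times E$, the sections of low degree in
Lemma~\ref{lem: sections} and the equation of the conductor in
Lemma~\ref{lem: conductor} come from \cite{DR21}; we include their proofs.
Lemma~\ref{lem: descent} is a form of Koll\'ar's criterion
\cite[Prop.~5.8]{Kol13}. Splitting into eigenspaces is the standard way to treat
double covers, including non-normal ones \cite{AP12}. For smooth surfaces with a
pencil of genus two, Catanese \cite{Cat26} has recently derived equations of the
same shape from the hyperelliptic involution of the pencil.

\section{Preparations}

We work over $\IC$. Until Section~\ref{sect: parameters}, $X$ is a Gorenstein
stable surface with $K_X^2=1$ and $\chi(\ko_X)=2$ whose normalisation is
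$\pi\colon S^2E\to X$, for a smooth curve $E$ of genus one.

\subsection{Normalisation and gluing}

For the basic notions see \cite[Ch.~5]{Kol13}. The divisor $K_X$ is ample and
Cartier, and $X$ is $S_2$ with at worst nodes in codimension one. The conductor
defines reduced curves $D\subset X$ and $\bar D\subset S^2E$, outside of which
$\pi$ is an isomorphism, and $\pi^*K_X=K_{S^2E}+\bar D$. The map $\bar D\to D$
has degree two over every component. Exchanging the sheets gives the
\emph{gluing involution} $\tau$, a birational involution of $\bar D$ which is
not the identity on any component. The conductor is an ideal of both $\ko_X$ and
$\pi_*\ko_{S^2E}$. So if $g$ is a rational function on $S^2E$ with no pole along
any component of $\bar D$, then
\begin{equation}\label{eq: gluing}
 g \text{ is regular on $X$ at the generic points of $D$}
 \iff g|_{\bar D}\text{ is $\tau$-invariant}.
\end{equation}

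The value of $\chi(\ko_X)$ will enter only through the inequalities
\begin{equation}\label{eq: plurigenera}
 h^0(K_X)\geq 1,\qquad h^0(2K_X)\geq 3.
\end{equation}
Indeed, $\chi(mK_X)$ is a quadratic polynomial in $m$ with leading coefficient
$\frac12$, and by Serre duality it equals $2$ for $m=0,1$. So it equals $3$ for
$m=2$. Now use $h^2(K_X)=1$ and $h^2(2K_X)=h^0(-K_X)=0$.

\subsection{The symmetric square}

Let $\sigma\colon E\times E\to S^2E$, $(p,q)\mapsto\{p,q\}$, be the quotient
map. Once an origin is chosen, addition makes $S^2E$ a $\IP^1$-bundle over $E$.
It has the ample sections $C_p=\{\{p,q\}\mid q\in E\}$ and the fibre
$F=\{\{q,-q\}\mid q\in E\}$, and it is well known that $C_0^2=1$ and
$K_{S^2E}\sim F-2C_0$.

If $\pi^*K_X$ is numerically equivalent to $kC_0+nF$, then $k>0$ and
$k(k+2n)=1$, so $k=1$ and $n=0$. A line bundle in this numerical class is
determined by its restriction to $C_0\cong E$, and $C_p$ restricts to the point
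$p$. Hence $\pi^*K_X\sim C_p$ for some $p$. We take this point as the origin, so
that
\[ \pi^*K_X\sim C_0,\qquad \bar D+F\sim 3C_0 .\]

Write $E$ in Weierstrass form
\[ \eta^2=f(\xi)=\xi^3+a\xi+b,\qquad 4a^3+27b^2\neq0,\]
and let $\xi_i,\eta_i$ be the coordinates on the $i$-th factor of $E\times E$.
We view $V_m=H^0(S^2E,mC_0)$ as the space of symmetric rational functions on
$E\times E$ with poles of order at most $m$ along
$\sigma^*C_0=\{0\}\times E+E\times\{0\}$ and no other poles. Pullback makes the
canonical ring a graded subring
\[ R(K_X)\subset R:=\bigoplus_{m\geq0}V_m\,t^m,\]
where $t$ is the section of degree one with divisor $C_0$.

\section{The canonical ring in case \texorpdfstring{$(E_+)$}{(E+)}}

Consider the involution
\[ \iota\colon S^2E\to S^2E,\qquad \{p,q\}\mapsto\{-p,-q\}.\]
It acts on each $V_m$ by changing the signs of $\eta_1$ and $\eta_2$. We call
its eigenspaces for $1$ and $-1$ \emph{even} and \emph{odd}, and write
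$R=R^\ev\oplus R^\odd$. Since $\iota$ fixes $F$ pointwise, \emph{every odd
section vanishes on $F$}. Put
\[ u=\xi_1+\xi_2,\qquad v=\xi_1\xi_2,\qquad w=\eta_1\eta_2,\]
and let $S$ be the polynomial ring $\IC[t,ut^2,vt^2]\subset R$.

\begin{lem}\label{lem: sections}
We have $R^\ev=S\oplus wt^3S$. Moreover $V_1=\langle1\rangle$,
$V_2=\langle1,u,v\rangle$ and
\[ V_3^\ev=\langle 1,u,v,w\rangle,\qquad
   V_3^\odd=\langle \xi_1\eta_2+\xi_2\eta_1,\ \eta_1+\eta_2\rangle.\]
\end{lem}
\begin{proof}
The functions $\xi^i$ with $2i\leq m$ and $\xi^i\eta$ with $2i+3\leq m$ are a
basis of $H^0(E,m\cdot0)$, and $V_m$ is the symmetric part of the tensor square
of this space. This gives $V_1,V_2,V_3$. It also shows that the elements of
$V_m^\ev$ are uniquely of the form $P+Qw$, where $P$ and $Q$ are symmetric
polynomials in $\xi_1,\xi_2$ whose degree in each variable is at most $m/2$ and
$(m-3)/2$ respectively. The first claim follows, because the degree of a
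symmetric polynomial in each variable is its total degree in $u$ and $v$.
\end{proof}

\begin{lem}\label{lem: conductor}
There is a non-zero polynomial $\ell(\xi)=\alpha\xi+\beta$ such that $\bar D+F$
is the divisor of the section $st^3$, where
\[ s=\ell(\xi_1)\eta_2+\ell(\xi_2)\eta_1 .\]
The curve $C_0$ is not a component of $\bar D$.
\end{lem}
\begin{proof}
The divisor $\bar D+F\in|3C_0|$ is defined by some $s\in V_3$ vanishing on $F$.
The odd part of $s$ vanishes on $F$, hence so does the even part. But $1,u,v,w$
restrict on $F$ to the linearly independent functions $1,2\xi,\xi^2,-f(\xi)$. So
$s$ is odd and has the stated form. Its pole along $C_0$ has order exactly
three, so $st^3$ does not vanish along $C_0$.
\end{proof}

For sufficiently general $a,b,\alpha,\beta$, the following is the theorem of
\cite[Sect.~4.4]{DR21}.

\begin{thm}\label{thm: main}
Let $X$ be any Gorenstein stable surface with $K_X^2=1$, $\chi(\ko_X)=2$ and
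normalisation $S^2E$, and let $a,b,\alpha,\beta$ be as above. Then $R(K_X)$ is
the subring of $R$ generated by
\[ x=t,\qquad y_1=ut^2,\qquad y_2=vt^2,\qquad z_1=wt^3,\qquad z_2=st^3.\]
These sections embed $X$ in $\IP(1,2,2,3,3)$, and all relations among them are
generated by
\begin{equation}\label{eq: main}
 z_1^2+b_1=0,\qquad z_2^2+xz_1a_2+b_2=0,
\end{equation}
where
\begin{align*}
 -b_1={}&y_2^3+a(y_1^2y_2-2x^2y_2^2)+b(y_1^3-3x^2y_1y_2)
         +a^2x^4y_2+abx^4y_1+b^2x^6,\\
 -a_2={}&2(\alpha^2y_2+\alpha\beta y_1+\beta^2x^2),\\
 -b_2={}&\alpha^2(y_1y_2^2+ax^2y_1y_2+bx^2y_1^2-2bx^4y_2)\\
        &+2\alpha\beta(y_1^2y_2-2x^2y_2^2+2ax^4y_2+bx^4y_1)\\
        &+\beta^2(y_1^3-3x^2y_1y_2+ax^4y_1+2bx^6).
\end{align*}
In particular, the bicanonical map is an iterated double cover
$X\to S^2E/\iota\to\IP^2$.
\end{thm}

\subsection{Proof of Theorem \ref{thm: main}}\label{sect: proof}

We first decide which sections on $S^2E$ come from $X$.

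\begin{lem}\label{lem: descent}
For $g\in V_m$, the section $gt^m$ lies in $R(K_X)$ if and only if
$g|_{\bar D}$ is $\tau$-invariant.
\end{lem}
\begin{proof}
Since $h^0(K_X)\geq1=\dim V_1$, we have $t\in H^0(K_X)$. As $C_0$ is not a
component of $\bar D$, the section $t$ generates $\ko_X(K_X)$ at the generic
points of $D$, and $g$ has no pole along $\bar D$. Now $gt^m$ is a rational
section of $\ko_X(mK_X)$ which is regular outside $D$. By the $S_2$ property it
is regular everywhere if and only if $g$ is regular at the generic points of
$D$. Apply \eqref{eq: gluing}.
\end{proof}

\begin{lem}\label{lem: tau}
The gluing involution $\tau$ is the restriction of $\iota$ to $\bar D$. In
particular, $F$ is not a component of $\bar D$.
\end{lem}
\begin{proof}
Since $h^0(2K_X)\geq3=\dim V_2$, Lemma~\ref{lem: descent} shows that $u$ and $v$
are $\tau$-invariant on $\bar D$. So if $\{p,q\}$ is a general point of a
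component of $\bar D$, then $\tau\{p,q\}=\{\pm p,\pm q\}$ for some choice of
signs, and this point differs from $\{p,q\}$.

Suppose it also differs from $\{-p,-q\}$. After renaming, it is then $\{p,-q\}$
with $p\neq-p$ and $q\neq-q$, so $\eta(p)$ and $\eta(q)$ are non-zero. Adding
and subtracting the equations $s(p,q)=0$ and $s(p,-q)=0$ gives
$\ell(\xi(p))=\ell(\xi(q))=0$. Only finitely many points $\{p,q\}$ satisfy this,
a contradiction.

The last claim holds because $\iota$ is the identity on $F$.
\end{proof}

\begin{lem}\label{lem: ring}
We have $R(K_X)=R^\ev\oplus st^3R^\ev$.
\end{lem}
\begin{proof}
By Lemmas \ref{lem: descent} and \ref{lem: tau}, a section lies in $R(K_X)$ if
and only if its odd part vanishes on $\bar D$. The odd part vanishes on $F$ in
any case, and the divisor $\bar D+F$ of $st^3$ is reduced. So the condition says
that the odd part is divisible by $st^3$ in $R$. The quotient of two odd
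sections is even.
\end{proof}

By Lemmas \ref{lem: sections} and \ref{lem: ring}, $R(K_X)$ is a free module
over $S=\IC[x,y_1,y_2]$ with basis $1,z_1,z_2,z_1z_2$. Squaring $w$ and $s$
gives
\begin{align*}
 w^2&=f(\xi_1)f(\xi_2),\\
 s^2&=2\ell(\xi_1)\ell(\xi_2)\,w+\ell(\xi_1)^2f(\xi_2)+\ell(\xi_2)^2f(\xi_1).
\end{align*}
With $\xi_1^2+\xi_2^2=u^2-2v$ and $\xi_1^3+\xi_2^3=u^3-3uv$ these become
\begin{align*}
 w^2={}&v^3+av(u^2-2v)+b(u^3-3uv)+a^2v+abu+b^2,\\
 s^2={}&2(\alpha^2v+\alpha\beta u+\beta^2)\,w
        +\alpha^2\bigl(uv^2+auv+b(u^2-2v)\bigr)\\
       &+2\alpha\beta\bigl(v(u^2-2v)+2av+bu\bigr)
        +\beta^2\bigl(u^3-3uv+au+2b\bigr),
\end{align*}
and multiplication by $t^6$ yields \eqref{eq: main}. Modulo these two relations,
every polynomial in $x,y_1,y_2,z_1,z_2$ is an $S$-linear combination of
$1,z_1,z_2,z_1z_2$. Hence there are no further relations.

Finally, $X=\Proj R(K_X)$ because $K_X$ is ample. The inclusions
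$S\subset R^\ev\subset R(K_X)$ give the two double covers, with
$\Proj R^\ev=S^2E/\iota$ and $\Proj S=\IP(1,2,2)\cong\IP^2$.
Theorem~\ref{thm: main} is proved. \qed

\subsection{The parameters that occur}\label{sect: parameters}

The equations also show that the surfaces exist, and for which parameters.
Nothing in this section was used above.

\begin{prop}\label{prop: parameters}
Let $4a^3+27b^2\neq0$ and $(\alpha,\beta)\neq(0,0)$. These parameters belong to
a surface as in Theorem~\ref{thm: main} if and only if $\ell$ and $f$ have no
common root, that is,
\[ \delta:=\beta^3+a\alpha^2\beta-b\alpha^3\neq0.\]
\end{prop}
\begin{proof}
Let $\bar D+F$ be the divisor of $st^3$, and put $A=R^\ev\oplus st^3R^\ev$ and
$X=\Proj A$. By the computation at the end of Section~\ref{sect: proof}, $X$ is
the complete intersection \eqref{eq: main}. For $x=0$ the equations read
\[ z_1^2=y_2^3+ay_1^2y_2+by_1^3,\qquad z_2^2=y_1(\alpha y_2+\beta y_1)^2.\]
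If $\delta=0$, then $X$ has a point with $x=z_1=z_2=0$, at which all elements of
$A$ of odd degree vanish. So $A$ is not the section ring of an ample line
bundle, and by Theorem~\ref{thm: main} the parameters do not occur.

Let $\delta\neq0$. Then $X$ misses the two singular lines of $\IP(1,2,2,3,3)$.
By the usual formulae for weighted complete intersections, $X$ is Gorenstein
with $\omega_X=\ko_X(1)$, $K_X^2=1$ and $\chi(\ko_X)=2$. The ring $R$ is finite
over $A$ and $st^3R\subset A$. Hence $S^2E$ is the normalisation of $X$, and its
conductor divisor $D'$ satisfies $D'\leq\bar D+F$. By duality
$D'\sim C_0-K_{S^2E}\sim\bar D$. Thus $\bar D+F-D'$ lies in $|F|=\{F\}$, and
$D'=\bar D$.

It remains to see that $X$ is semi-log-canonical. The sections $\eta$ and
$\ell(\xi)$ of $\ko_E(3\cdot0)$ have no common zero, so they define a map
$\varphi\colon E\to\IP^1$ of degree three. The divisor $\sigma^*(\bar D+F)$ is
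the fibre product $\varphi(p)=\varphi(-q)$. In suitable local coordinates it is
$\lambda^i=\mu^j$, where $i$ and $j$ are the ramification indices of $\varphi$
at $p$ and $-q$; in particular it is reduced. If $p\neq-q$, then $i+j\leq3$ and
this curve is smooth. If $p=-q$, then $i=j\leq3$, and removing the branch
$\sigma^*F$ leaves at most a node. So $\sigma^*\bar D$ and its quotient $\bar D$
have at most nodes, and $(S^2E,\bar D)$ is log-canonical.

The only curve fixed pointwise by $\iota$ is $F$, so $S^2E\to S^2E/\iota$ is
\'etale at the generic points of $\bar D$. There $X$ is obtained from
$S^2E/\iota$ by adjoining a square root of the function $s^2$, which vanishes to
order two. Hence $X$ has at worst nodes in codimension one.
\end{proof}

\begin{rem}
In the notation of \cite{DR21}, our generators $x,y_1,y_2,z_1,z_2$ are
$t_0,t_2,t_1,t_3,s_4$. The generators $s_0,\dots,s_4$ constructed there satisfy
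$s_0=x$, $s_4=z_2$ and, modulo $xS$,
\[ s_1\equiv\alpha y_1+\beta y_2,\qquad
   s_2\equiv(a\alpha^2+\beta^2)y_1+b\alpha^2y_2,\qquad s_3\equiv\delta z_1 .\]
The determinant of the first two expressions is $-\delta$. So $s_0,\dots,s_4$
also generate $R(K_X)$, for every surface in Theorem~\ref{thm: main}.
\end{rem}

\end{document}
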